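# Cancelling the Gödel Problem in the Weihrauch Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gödel problem $\mathsf G$ maps a computable sequence to the programs computing it. Uftring recently showed that $\mathsf G$ can be cancelled from compositional products: if $f*\mathsf G\le_W g*\mathsf G$ and the domain of $f$ is overt, then $f\le_W g$. He asked whether overtness can be dropped.

We answer this question negatively and determine how far cancellation extends. There is a single-valued non-computable problem $f$ with $f*\mathsf G\le_W\mathsf G$, and cancellation also fails among problems with computable instances. Overtness relative to an oracle $A$ suffices for cancellation if and only if $A$ is not high. For arbitrary domains, cancellation holds up to an $X$-computable reduction if and only if $X$ computes the halting problem.

## 1 Introduction

Weihrauch reducibility compares problems by asking whether one can be solved with a single query to another [4]. The compositional product $f*g$ describes two queries in sequence, first to $g$ and then to $f$, where the second may depend on the answer to the first [5]. Usually the first query cannot be cancelled from a reduction $f*h\le_W g*h$, since $h$ may do part of the work of $f$.

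The Gödel problem $\mathsf G$, introduced by Brattka [3], behaves differently. Brattka asked whether $\mathsf G*\mathsf G\equiv_W\mathsf G$. Uftring [15] refuted this and proved that
$$f*\mathsf G\le_W g*\mathsf G\quad\text{implies}\quad f\le_W g \tag{C}$$
whenever the domain of $f$ is *overt*, meaning that the finite prefixes of its elements form a c.e. set. He left open whether (C) holds for all problems [15, Question 1].

There are two obstacles to a counterexample. First, a reduction must pose its query to $\mathsf G$ before it knows which of infinitely many candidates are genuine instances of $f$. Secondly, this query must be a computable sequence, so it cannot keep track of all candidates. We overcome both by placing a fast-growing function in every instance of $f$. This lets the reduction settle on one candidate such that either the candidate is genuine, or the behaviour of the others reveals the halting problem. Two semi-decision procedures run in parallel then cover both cases.

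*Contribution.* We prove the following.

1. (C) holds for all $g$ and all $f$ whose domain is overt relative to $A$ if and only if $A$ is not high (Theorem 16). Uftring's theorem is the case $A=\emptyset$.
2. The premise of (C) always yields an $X$-computable reduction of $f$ to $g$ if and only if $X$ computes the halting problem (Theorem 17).
3. (C) fails already for $g=\mathrm{id}$, and $f\mapsto f*\mathsf G$ is not injective on Weihrauch degrees (Theorem 19).
4. (C) fails for problems $f,g$ that both have computable instances (Theorem 20).

*Outline.* Section 2 describes $f*\mathsf G$ by tables of queries, and Section 3 shows that a finite table locks the query to $\mathsf G$. We derive the two positive results in Sections 4 and 5. Section 6 constructs the problem behind the counterexamples, which are given in Section 7. We close with related and future work in Section 8. Standard notation is collected in Appendix A.

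## 2 Sequential Queries in Tabulated Form

A *problem* is a partial multi-valued function on $\mathbb N^{\mathbb N}$. We write $f\le_W^X g$ if there are $X$-computable functionals $\Phi,\Psi$ such that, for every $z\in\operatorname{dom}f$, we have $\Phi(z)\in\operatorname{dom}g$ and $\Psi(z,y)\in f(z)$ for all $y\in g(\Phi(z))$. We omit $X$ when it is empty. The set of finite prefixes of instances of $f$ is $\operatorname{pre}(f)$, and $f$ is *$A$-overt* if $\operatorname{pre}(f)$ is c.e. in $A$.

A number $e$ is a *code* of $p\in\mathbb N^{\mathbb N}$ if $\varphi_e=p$. The instances of $\mathsf G$ are the computable sequences, and $\mathsf G(p)$ is the set of codes of $p$.

A computation that asks $\mathsf G$ and then $f$ can list its second question in advance, once for each possible first answer. We call this list a *table*. Formally, we read $w\in\mathbb N^{\mathbb N}$ as a stream of messages: $w(t)=0$ is a pause, and $w(t)=1+\langle e,a\rangle$ sends the symbol $a$ to *channel* $e$. We write $w[e]$ for the finite or infinite sequence sent to channel $e$. The same notation applies to finite tables $\sigma\in\mathbb N^{<\omega}$, and $\sigma$ *mentions* $e$ if $\sigma[e]$ is non-empty.

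The problem $\mathsf T_f$ is defined by
$$\operatorname{dom}\mathsf T_f:=\{(p,w)\mid p\text{ is computable and }w[e]\in\operatorname{dom}f\text{ for every code }e\text{ of }p\},$$
$$\mathsf T_f(p,w):=\{(e,y)\mid e\text{ is a code of }p\text{ and }y\in f(w[e])\}.$$
Channels that are not codes of $p$ may carry anything and may fall silent.

**Lemma 1 (Uftring).** $\mathsf T_f\equiv_W f*\mathsf G$.

*Proof.* This is [15, Lemma 4], where the channels are given as separate sequences, each with its own pauses. Dovetailing merges such sequences into one table, and filtering separates them again. ∎

To reduce a problem to $\mathsf T_g$, it thus suffices to compute a query $q$ to $\mathsf G$, then an instance of $g$ from the input and any code $c$ of $q$, and finally a solution from the input and both answers. The required table is obtained by dovetailing the second step over all $c\in\mathbb N$.

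Cancellation is trivial if $\operatorname{dom}f$ is empty. For the lemmas up to Section 5, we therefore fix problems $f,g$ with $\operatorname{dom}f\ne\emptyset$ and an $X$-computable reduction of $\mathsf T_f$ to $\mathsf T_g$. We write its forward functional as
$$(p,w)\mapsto(Q(p,w),Q'(p,w))$$
and its backward functional as $\Psi$. Note that $Q(p,w)$ is a computable sequence for every $(p,w)\in\operatorname{dom}\mathsf T_f$.

For finite $\sigma$, let $Q(p,\sigma)$ be the output produced in $|\sigma|$ steps from $p{\restriction}|\sigma|$ and $\sigma$. This string is monotone in $\sigma$, and it also makes sense when $p$ is a string of length at least $|\sigma|$.

Both positive results work by making the query to $\mathsf G$ constant.

**Lemma 2.** *Let $p$ be computable and let $W$ be an $X$-computable functional on $\operatorname{dom}f$ such that $W(z)[e]=z$ for all codes $e$ of $p$. If $Q(p,W(z))$ does not depend on $z\in\operatorname{dom}f$, then $f\le_W^X g$.*

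*Proof.* Each $(p,W(z))$ is an instance of $\mathsf T_f$, so the common value of $Q$ has a code $c$. Map $z$ to $Q'(p,W(z))[c]$, which is an instance of $g$. From a solution $y$ of it, $\Psi((p,W(z)),(c,y))$ yields a code $e$ of $p$ and an element of $f(W(z)[e])=f(z)$. ∎

## 3 Locking the Gödel Query

In this section we use that there are only countably many possible queries to $\mathsf G$. The argument by splittings follows Uftring [15]. We apply it to a fixed $p$ and without any effectivity, so the result resembles the locking sequences of inductive inference [2].

An extension of a finite table $\sigma$ is *fresh* if it sends no further message to a channel mentioned in $\sigma$. A *splitting of $\sigma$ along $p$* is a pair $\sigma_0,\sigma_1$ of fresh finite extensions such that $Q(p,\sigma_0)$ and $Q(p,\sigma_1)$ are incompatible. It *uses* the channels that are mentioned in $\sigma_0$ or $\sigma_1$ but not in $\sigma$. We call it

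- *admissible* if $\sigma_0[e],\sigma_1[e]\in\operatorname{pre}(f)$ for every used channel $e$ that is a code of $p$;
- *legal* if $\sigma_0[e],\sigma_1[e]\in\operatorname{pre}(f)$ for every used channel $e$.

Legal splittings are admissible, and so are splittings that use no code of $p$.

**Lemma 3.** *For every computable $p$, some finite table has no admissible splitting along $p$.*

*Proof.* Suppose otherwise. We construct finite tables $\sigma_\nu$ for $\nu\in2^{<\omega}$, starting from the empty table. To each code $e$ of $p$ mentioned in $\sigma_\nu$ we assign an instance of $f$ extending $\sigma_\nu[e]$, and all extensions of $\nu$ keep this assignment.

Given $\sigma_\nu$, go through the codes $e\le|\nu|$ of $p$. Assign an instance to $e$ if it has none yet, and send the next symbol of its instance to channel $e$. Let $\sigma_{\nu0},\sigma_{\nu1}$ be an admissible splitting of the resulting table. By freshness the old assignments remain valid, and by admissibility we can assign instances to the newly mentioned codes.

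For $\alpha\in2^{\mathbb N}$, let $w_\alpha:=\bigcup_n\sigma_{\alpha\restriction n}$. Every code of $p$ receives the whole of its assigned instance, so $(p,w_\alpha)\in\operatorname{dom}\mathsf T_f$. The uncountably many sequences $Q(p,w_\alpha)$ are then computable and pairwise distinct, a contradiction. ∎

If a table without legal splittings avoids all codes, we already obtain a reduction.

**Lemma 4.** *Let $p$ be computable. If $\sigma$ has no legal splitting along $p$ and mentions no code of $p$, then $f\le_W^X g$.*

*Proof.* Let $W(z)$ start with $\sigma$ and then send $z$ to every channel not mentioned in $\sigma$, following a fixed computable schedule. If $Q(p,W(z))\ne Q(p,W(z'))$ for instances $z,z'$ of $f$, then sufficiently long prefixes of $W(z)$ and $W(z')$ form a legal splitting. Hence Lemma 2 applies. ∎

## 4 Cancellation and Inductive Inference

If cancellation fails, then by Lemma 4 every table without legal splittings mentions a code. Searching for such a table is therefore a way to learn a program for $p$ in the limit. The oracles that make this possible are known.

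**Fact 5 (Adleman and Blum [1]).** *A set $A$ is high if and only if there is a total $A$-computable $M:\mathbb N^{<\omega}\to\mathbb N$ such that, for every computable $p$, the sequence $M(p{\restriction}s)$ is eventually constant with value a code of $p$.*

**Theorem 6.** *Let $A$ be not high, $X\le_T A$, and $f$ be $A$-overt. If $f*\mathsf G\le_W^X g*\mathsf G$, then $f\le_W^X g$.*

*Proof.* Fix a reduction as in Section 2 and assume $f\not\le_W^X g$. The legal splittings of $\sigma$ along a string $\tau$ are c.e. in $A$, uniformly in $\sigma$ and $\tau$.

For $\tau$ of length $s$, define $M(\tau)$ as follows.

1. Take the first $\sigma$, in a fixed enumeration of finite tables, for which no legal splitting along $\tau$ with both lengths at most $s$ appears within $s$ steps. Such a $\sigma$ exists, since tables longer than $s$ qualify.
2. Let $E$ be the set of channels mentioned in $\sigma$. Remove each $e$ for which some $\varphi_e(m)$ with $m<s$ halts within $s$ steps with a value other than $\tau(m)$.
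3. Output a program, depending only on $E$, that on input $m$ runs all $\varphi_e(m)$ for $e\in E$ in parallel and returns the first value found.

The last step is the amalgamation of programs familiar from inductive inference [6].

Let $p$ be computable. By Lemma 3, the table chosen on $p{\restriction}s$ converges to the first table with no legal splitting along $p$. By Lemma 4, this table mentions a code of $p$. So $E$ converges to a finite set of programs that all compute restrictions of $p$, one of which computes $p$. Thus $M(p{\restriction}s)$ converges to a code of $p$, and $A$ is high by Fact 5, a contradiction. ∎

As a consequence, Uftring's hierarchy theorem persists relative to every non-high oracle. Let $\mathsf G^{[0]}:=\mathrm{id}$ and $\mathsf G^{[n+1]}:=\mathsf G^{[n]}*\mathsf G$.

**Corollary 7.** *If $A$ is not high, then $\mathsf G^{[n+1]}\not\le_W^A\mathsf G^{[n]}$ for all $n$.*

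*Proof.* As in [15, Lemma 5], $\operatorname{dom}\mathsf T_h$ is dense whenever $\operatorname{dom}h\ne\emptyset$. Indeed, given strings $\tau$ and $\sigma$, extend $\tau$ to a computable sequence with no code mentioned in $\sigma$, and send an instance of $h$ to all other channels. So each $\mathsf G^{[n]}$ has an overt representative.

If the claim failed, $n$ applications of Theorem 6 would give $\mathsf G\le_W^A\mathrm{id}$. This is impossible, because no code of $0^\omega$ is correct for all computable sequences near $0^\omega$. ∎

## 5 Cancellation Relative to the Halting Problem

We now drop all assumptions on the domain of $f$, and let the fixed reduction be computable. We can no longer search for legal splittings. Instead, we search for splittings whose channels can afterwards be prevented from being codes.

A splitting $\sigma_0,\sigma_1$ is *convergent* if there is $m\ge|\sigma_0|,|\sigma_1|$ such that $\varphi_e(m){\downarrow}$ for every used channel $e$.

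**Lemma 8.** *There are a computable $p$ and a finite table $\sigma$ such that $\sigma$ mentions no code of $p$ and has no convergent splitting along $p$.*

*Proof.* Suppose otherwise. Say that a string $\tau$ *spoils* $\sigma$ if $\sigma$ has a splitting along $\tau$ such that each used channel $e$ satisfies $\varphi_e(m){\downarrow}\ne\tau(m)$ for some $m<|\tau|$. This relation is c.e.

We claim that for all $\sigma$ and $\tau$, some proper extension of $\tau$ spoils $\sigma$. Since $\sigma$ mentions finitely many channels, some computable $p'$ extending $\tau$ has no code mentioned in $\sigma$. Pad $\sigma$ with $|\tau|$ pauses. By assumption, the padded table has a convergent splitting along $p'$, with a witness $m\ge|\tau|$. This is also a splitting of $\sigma$. Choose $v$ different from $\varphi_e(m)$ for all used channels $e$. Then $(p'{\restriction}m)^\frown v$ spoils $\sigma$.

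By searching for such extensions for each $\sigma$ in turn, we obtain a computable $p$ such that every finite table is spoiled by a prefix of $p$. So every finite table has a splitting along $p$ that uses no code of $p$. This contradicts Lemma 3. ∎

It remains to send an instance to all codes of $p$ without disturbing the query. The halting problem $K$ cannot recognise codes, but it can recognise enough harmless messages.

**Theorem 9.** *For all problems $f$ and $g$, if $f*\mathsf G\le_W g*\mathsf G$, then $f\le_W^K g$.*

*Proof.* Take $p$ and $\sigma$ from Lemma 8. Let $w_0$ extend $\sigma$ by sending one fixed instance of $f$ to each code of $p$ and nothing to any other channel. Then $(p,w_0)\in\operatorname{dom}\mathsf T_f$, and we put $q:=Q(p,w_0)$.

Call a fresh finite extension $\rho$ of $\sigma$ *unsafe* if there are a splitting $\sigma_0,\sigma_1$ of $\sigma$ along $p$ and some $m\ge|\sigma_0|,|\sigma_1|$ such that

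- $\sigma_0$ extends $\rho$, and
- $\varphi_e(m){\downarrow}$ for each channel $e$ that receives a message in $\sigma_0$ after $\rho$, or in $\sigma_1$ after $\sigma$.

This is a c.e. property of $\rho$, so $K$ decides safety. We need three facts.

1. The table $\sigma$ is safe, since it has no convergent splitting.
2. If $\rho$ is safe, so is its extension by a pause or by a message to a code of $p$. Codes of $p$ halt on every input, so a witness for the unsafety of the extension would also be one for $\rho$.
3. If $\rho$ is safe, then $Q(p,\rho)$ is a prefix of $q$. Otherwise $\sigma_0:=\rho$, a long prefix $\sigma_1$ of $w_0$, and any large $m$ would witness unsafety.

Now fix a computable list in which every channel not mentioned in $\sigma$ occurs infinitely often. Given $z\in\operatorname{dom}f$, build $W(z)$ by starting with $\sigma$ and going through this list. At channel $e$, send the next symbol of $z$ not yet sent to $e$ if the resulting table is safe, and pause otherwise.

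The functional $W$ is $K$-computable. By (1) and (2), every stage is safe and every code of $p$ receives all of $z$. By (3), $Q(p,W(z))=q$. Lemma 2 with $X=K$ gives the claim. ∎

## 6 Recovering the Halting Problem from a Table

We turn to the counterexamples. Fix a dominant function $d$ and an arbitrary function $b$. The *repair problem* $\mathsf R=\mathsf R_{d,b}$ is the single-valued problem with
$$\operatorname{dom}\mathsf R:=\{\langle d,b,x\rangle\mid x\in2^{\mathbb N},\ x\subseteq K,\ K\setminus x\text{ finite}\},\qquad \mathsf R\langle d,b,x\rangle:=\chi_K.$$
The component $b$ plays no role before Lemma 18.

**Lemma 10.** *The problem $\mathsf R$ is $(d\oplus b)$-overt. If $K\not\le_T d\oplus b\oplus X$ and $\nu\in\operatorname{pre}(\mathsf R)$, then no $X$-computable functional outputs $\chi_K$ on all instances of $\mathsf R$ extending $\nu$.*

*Proof.* A string lies in $\operatorname{pre}(\mathsf R)$ if and only if its first two components follow $d$ and $b$, and its third is binary with all its ones in $K$. This is c.e. in $d\oplus b$.

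Given a functional as described, we compute $\chi_K(n)$ from $d\oplus b\oplus X$ by searching for an extension of $\nu$ in $\operatorname{pre}(\mathsf R)$ on which the functional outputs its $n$-th value. The search succeeds, and the value is correct because the string extends to an instance. ∎

To question a table, we use programs of the kind found in the proof of the Rice–Shapiro theorem [13]. Let $\varphi_i[s]$ be the longest string $\varphi_i(0)\dots\varphi_i(\ell-1)$ with $\ell\le s$ whose entries are each computed within $s$ steps. For $n\in K$, let $s_n$ be the stage at which $n$ enters $K$.

The *probe* $e(i,j,n)$ is the following program, obtained computably from $i,j,n$. On input $m$, it finds the least $s$ such that $m<|\varphi_j[s]|$ or $n\in K_s$. If $m<|\varphi_j[s]|$, it returns $\varphi_j(m)$. Otherwise it runs $\varphi_i(m)$. So the probe copies $\varphi_j$ until $n$ enters $K$, and continues with $\varphi_i$ afterwards.

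Given $p$, a *witness for $i$* is a probe $e(i,j,n)$ such that $n\in K$ and $\varphi_j[s_n]$ is a prefix of $p$. The witnesses for $i$ can be enumerated from $p$ and $i$.

**Lemma 11.** *Let $p$ be computable.*

1. *If $i$ is a code of $p$, then every witness for $i$ is a code of $p$.*
2. *If $j$ is a code of $p$ and $i$ is arbitrary, then $e(i,j,n)$ is a witness for $i$ when $n\in K$, and a code of $p$ when $n\notin K$.*

*Proof.* If $n\in K$, the probe agrees with $\varphi_j$ below $|\varphi_j[s_n]|$ and with $\varphi_i$ from there on. If $n\notin K$ and $\varphi_j$ is total, the probe computes $\varphi_j$. Both claims follow. ∎

We read every channel as a possibly finite triple, so that it *reports* values for $d$, $b$ and $x$, truthfully or not. A channel *accuses $i$ beyond $k$* if, for some $m\ge k$, it reports $d(m)=s$ with $|\varphi_i[s]|<m$.

Given $(p,w)$, a pair $(i,k)$ is *dismissed* if one of the following holds:

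- **(D1)** $\varphi_i(m){\downarrow}\ne p(m)$ for some $m$;
- **(D2)** channel $i$ reports $x(n)=0$ for some $n\ge k$ with $n\in K$;
- **(D3)** some witness for $i$ accuses $i$ beyond $k$.

Dismissal is semi-decidable, uniformly in $(p,w)$. A pair that is not dismissed is a *survivor*.

For later use, we show that survivors exist under a slightly weaker hypothesis than being an instance. Call $(p,w)$ a *pre-instance* if $p$ is computable and every code of $p$ carries an instance of $\mathsf R$ or a finite prefix of one.

**Lemma 12.** *Every pre-instance has a survivor.*

*Proof.* Let $i$ be a code of $p$. Then (D1) fails. Channel $i$ omits only finitely many elements of $K$, so (D2) fails for large $k$.

The function $h(m):=\min\{s\mid|\varphi_i[s]|\ge m\}$ is total and computable. For large $k$ we therefore have $d(m)\ge h(m)$ for all $m\ge k$. By Lemma 11(1), witnesses for $i$ report only true values of $d$. So (D3) fails for large $k$ as well. ∎

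A survivor $(i,k)$ need not provide a code, since $\varphi_i$ may be partial. The next lemma shows that it is useful in either case.

**Lemma 13.** *There is a computable functional that outputs $\chi_K$ when given an instance $(p,w)$ of $\mathsf T_{\mathsf R}$, a code $j$ of $p$, and a survivor $(i,k)$.*

*Proof.* We claim that for all $n\ge k$,
$$n\notin K\iff\text{channel }i\text{ reports }x(n)=0,\ \text{ or channel }e(i,j,n)\text{ accuses }i\text{ beyond }k.$$

Let $n\in K$. The first alternative is excluded because (D2) fails. By Lemma 11(2), $e(i,j,n)$ is a witness for $i$, so the second is excluded because (D3) fails.

Now let $n\notin K$. If $\varphi_i$ is total, then $i$ is a code of $p$, because (D1) fails. Channel $i$ then carries an instance, and so reports $x(n)=0$. If $\varphi_i$ is not total, then $|\varphi_i[s]|$ is bounded in $s$. By Lemma 11(2), $e(i,j,n)$ is a code of $p$, so it reports all values of $d$. It therefore accuses $i$ beyond $k$.

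The right-hand side of the claim is semi-decidable in the given data. As in Post's theorem [12], we run this semi-decision in parallel with the enumeration of $K$ and so decide $n\in K$ for $n\ge k$. For $n<k$, we first pad $n$ to an equivalent program $n'\ge k$. ∎

For a pre-instance $(p,w)$, let $a_t$ be the least pair whose dismissal has not been observed within $t$ steps. The sequence $(a_t)_t$ is uniformly computable from $(p,w)$. By Lemma 12, it is eventually constant, with value the least survivor.

## 7 Failure of Cancellation

We now show that Theorems 6 and 9 are optimal, and then strengthen the counterexample in two directions. We use the following classical results.

- A set is high if and only if it computes a dominant function (Martin [11]).
- There is a high c.e. set that does not compute $K$ (Sacks [14]).
- There is a low diagonally non-computable function (by the low basis theorem of Jockusch and Soare [8]).

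We also need a standard cone avoidance argument by Hechler forcing.

**Lemma 14.** *If $K\not\le_T Y$, there is a dominant $d$ with $K\not\le_T d\oplus Y$.*

*Proof.* We build $d$ by finite extensions, maintaining a computable lower bound $h$ for all values still to be chosen. At stage $n$, first replace $h$ by its maximum with the $n$-th total computable function, and choose one more value.

Then consider the $n$-th Turing functional, run with $Y$ and a finite extension respecting $h$. If some such extension yields a wrong value of $\chi_K$, pass to it. Otherwise there is an input on which no such extension yields a value, since else a search would compute $K$ from $Y$. In both cases the functional does not compute $K$ from $d\oplus Y$. ∎

Let $\mathsf L$ be the problem that maps a code of an eventually constant sequence to the limit of that sequence.

**Lemma 15.** *We have $\mathsf R*\mathsf G\le_W\mathsf L*\mathsf G$. If $K\not\le_T d\oplus b\oplus X$, then $\mathsf R\not\le_W^X\mathsf L$.*

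*Proof.* Given $(p,w)\in\operatorname{dom}\mathsf T_{\mathsf R}$, ask $\mathsf G$ for a code of $\langle p,(a_t)_t\rangle$. This sequence is computable, because $(a_t)_t$ is eventually constant. From the answer, compute a code $j$ of $p$ and a code of $(a_t)_t$. Applying $\mathsf L$ to the latter yields a survivor. By Lemma 13, we can output $(j,\chi_K)$.

Suppose $\mathsf R\le_W^X\mathsf L$ and take any instance of $\mathsf R$. The number submitted to $\mathsf L$ depends only on a finite prefix $\nu$ of this instance. So $\mathsf L$ gives the same answer for all instances extending $\nu$. With this answer fixed, the backward functional contradicts Lemma 10. ∎

**Theorem 16.** *The following are equivalent for a set $A$:*

1. *$A$ is not high.*
2. *For every $A$-overt $f$ and every $g$, if $f*\mathsf G\le_W g*\mathsf G$, then $f\le_W g$.*

*Proof.* The implication from (1) to (2) is Theorem 6 with $X=\emptyset$.

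Let $A$ be high. Then $A$ computes a dominant $d$ with $K\not\le_T d$. Indeed, if $K\not\le_T A$, any dominant function computed by $A$ will do. If $K\le_T A$, take one computed by a high incomplete c.e. set. With $b:=0^\omega$, the problem $\mathsf R$ is $A$-overt by Lemma 10, and Lemma 15 refutes (2). ∎

**Theorem 17.** *The following are equivalent for a set $X$:*

1. *$K\le_T X$.*
2. *For all $f$ and $g$, if $f*\mathsf G\le_W g*\mathsf G$, then $f\le_W^X g$.*

*Proof.* The implication from (1) to (2) is Theorem 9. If $K\not\le_T X$, apply Lemma 14 with $Y=X$, and then Lemma 15 with $b:=0^\omega$. ∎

To replace $\mathsf L$ by the identity, we have to extract the limit of $(a_t)_t$ from a code without further help. To this end, whenever $a_t$ changes, we copy the table read so far into the query. A sufficiently late change would then let the code predict a value of $b$.

For a pre-instance $(p,w)$, let
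$$r(t):=\begin{cases}1+\ulcorner w{\restriction}t\urcorner&\text{if }t>0\text{ and }a_t\ne a_{t-1},\\0&\text{otherwise,}\end{cases}\qquad\qquad q(p,w):=\langle p,r\rangle.$$
The functional $q$ is computable. Since $r$ has finite support, each value $q(p,w)$ is also a computable sequence.

**Lemma 18.** *Let $b$ be diagonally non-computable. From an instance $(p,w)$ of $\mathsf T_{\mathsf R}$ and a code of $q(p,w)$, one can uniformly compute a code of $p$ and $\chi_K$.*

*Proof.* Compute codes $j$ of $p$ and $c$ of $r$. By Lemma 13, it suffices to find a survivor.

For $t\in\mathbb N$, let $u_t$ be the following program, obtained computably from $j,c,t$. On input $n$, it searches for the least $t'>t$ with $\varphi_c(t')\ne0$, decodes the table $w{\restriction}t'$, and returns the value of $b(n)$ reported there on channel $j$. It diverges if there is no such $t'$ or no such report. Note that $u_t$ uses no oracle.

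Starting with $t=0$, proceed as follows. Find $t_1>t$ such that $w{\restriction}t_1$ reports $b(u_t)$ on channel $j$, which is possible since $j$ is a code of $p$. If $r$ has a non-zero value in the interval $(t,t_1]$, repeat with $t_1$ in place of $t$. Otherwise return $a_t$.

The loop ends because $r$ has finite support. Suppose that for the final $t$ there were some $t'>t$ with $r(t')\ne0$. The least such $t'$ exceeds $t_1$, so $w{\restriction}t'$ reports $b(u_t)$ on channel $j$. Then $\varphi_{u_t}(u_t)=b(u_t)$, which is impossible. Hence $a_t$ is the limit of the sequence, and so a survivor. ∎

For the rest of this section, fix a low diagonally non-computable $b$. By Lemma 14, fix a dominant $d$ with $K\not\le_T d\oplus b$.

**Theorem 19.** *The problem $\mathsf R$ is not computable, but $\mathsf R*\mathsf G\le_W\mathsf G\equiv_W\mathrm{id}*\mathsf G$. Moreover, the restriction $\mathsf I$ of the identity to $\operatorname{dom}\mathsf R$ satisfies*
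$$\mathsf I<_W\mathsf R\qquad\text{and}\qquad\mathsf I*\mathsf G\equiv_W\mathsf R*\mathsf G.$$

*Proof.* The first sentence follows from Lemmas 10 and 18. Since $\mathsf I$ is computable and has the same domain as $\mathsf R$, we get $\mathsf I<_W\mathsf R$, and hence $\mathsf I*\mathsf G\le_W\mathsf R*\mathsf G$.

To reduce $\mathsf T_{\mathsf R}$ to $\mathsf T_{\mathsf I}$, ask $\mathsf G$ for a code of $q(p,w)$, compute a code $j$ of $p$, and submit $w[j]$ to $\mathsf I$. Ignore the second answer and output $(j,\chi_K)$ by Lemma 18. ∎

All instances of $\mathsf R$ are non-computable. Our last result shows that requiring a computable instance does not restore cancellation. A problem with such an instance is called *pointed*.

**Theorem 20.** *There are pointed problems $f,g$ with $f*\mathsf G\le_W g*\mathsf G$ and $f\not\le_W g$.*

*Proof.* Let $f(0^\omega):=0^\omega$ and $f(1^\frown z):=\chi_K$ for $z\in\operatorname{dom}\mathsf R$. Put $\mathrm{Eq}:=\{\langle e,j\rangle\mid\varphi_e=\varphi_j\}$. An instance of $g$ consists of enumerations of two sets $U,V$ such that
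$$U\cap\mathrm{Eq}\ne\emptyset\quad\text{or}\quad V=\mathbb N\setminus K.$$
Its solutions are the pairs $(0,a)$ with $a\in U\cap\mathrm{Eq}$, together with the pair $(1,\chi_K)$. Both problems are pointed.

Let $(p,w)\in\operatorname{dom}\mathsf T_f$. Obtain $w^-$ from $w$ by deleting the leading symbol of each channel that starts with $1$, and silencing all other channels. Then $(p,w^-)$ is a pre-instance, so we may ask $\mathsf G$ for a code $c$ of $q(p,w^-)$. Compute a code $j$ of $p$, and enumerate

- the set $U$ of all $\langle e,j\rangle$ such that $w[e]$ starts with $0$;
- the set $V$ of all $n$ for which the algorithm of Lemma 18, run on $(p,w^-)$ and $c$, outputs $0$ at position $n$.

If the channel of some code of $p$ starts with $0$, then $U$ meets $\mathrm{Eq}$. Otherwise $(p,w^-)$ is an instance of $\mathsf T_{\mathsf R}$, and $V=\mathbb N\setminus K$. In both cases we have an instance of $g$. On the answer $(0,\langle e,j\rangle)$, output $(e,0^\omega)$. On the answer $(1,\chi_K)$, output $(j,0^\omega)$ or $(j,\chi_K)$, according to the first symbol of $w[j]$. Thus $\mathsf T_f\le_W\mathsf T_g$.

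Suppose $f\le_W g$. Then $\mathsf R\le_W g$, and we write $U^z,V^z$ for the sets submitted on an instance $z$ of $\mathsf R$. If some $U^z$ contains an element $a$ of $\mathrm{Eq}$, then $(0,a)$ is a valid answer for all instances extending a long enough prefix of $z$. With this answer fixed, the backward functional contradicts Lemma 10. Otherwise $V^z=\mathbb N\setminus K$ for all $z$. Running this enumeration in parallel with that of $K$ computes $\chi_K$ uniformly from $z$, again contradicting Lemma 10. ∎

## 8 Discussion

*Related Work.* Brattka [3] showed that $\mathsf G$ is equivalent to closed choice on $\mathbb N$ under continuous reductions, so that $\mathsf G*\mathsf G$ and $\mathsf G$ are continuously equivalent. Corollary 7 shows that any oracle computing such an equivalence is high.

The closest earlier work is Uftring's [15], from which we take the tabulated form of $f*\mathsf G$ and the use of splittings. His proof constructs splittings effectively from an enumeration of $\operatorname{pre}(f)$. Section 4 replaces that construction by a learner, and Section 5 dispenses with the enumeration. A related absorption theorem, for closed choice on $\mathbb N$ and closed fractals, is due to Le Roux and Pauly [10].

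Hoyrup and Rojas [7] study the extent to which a program adds only a bound on Kolmogorov complexity to the object it computes. Lemma 18 is in this spirit, and is close to the connection between complexity and diagonal non-computability established by Kjos-Hanssen, Merkle and Stephan [9].

*Future Work.* Theorem 16 allows $g$ to vary, whereas our counterexample with $g=\mathrm{id}$ also uses a diagonally non-computable function. We do not know whether every high $A$ admits a non-computable $A$-overt $f$ with $f*\mathsf G\le_W\mathsf G$. Similarly, we do not know whether every high oracle computes a reduction of $\mathsf G*\mathsf G$ to $\mathsf G$.

## References

1. Adleman, L.M., Blum, M.: Inductive inference and unsolvability. Journal of Symbolic Logic 56(3), 891–900 (1991)
2. Blum, L., Blum, M.: Toward a mathematical theory of inductive inference. Information and Control 28(2), 125–155 (1975)
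3. Brattka, V.: On the complexity of learning programs. In: Unity of Logic and Computation (CiE 2023). Springer (2023)
4. Brattka, V., Gherardi, G., Pauly, A.: Weihrauch complexity in computable analysis. In: Handbook of Computability and Complexity in Analysis. Springer (2021)
5. Brattka, V., Pauly, A.: On the algebraic structure of Weihrauch degrees. Logical Methods in Computer Science 14(4) (2018)
6. Freivalds, R., Wiehagen, R.: Inductive inference with additional information. Elektronische Informationsverarbeitung und Kybernetik 15 (1979)
7. Hoyrup, M., Rojas, C.: On the information carried by programs about the objects they compute. Theory of Computing Systems 61 (2017)
8. Jockusch, C.G., Soare, R.I.: $\Pi^0_1$ classes and degrees of theories. Transactions of the AMS 173, 33–56 (1972)
9. Kjos-Hanssen, B., Merkle, W., Stephan, F.: Kolmogorov complexity and the recursion theorem. Transactions of the AMS 363(10) (2011)
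10. Le Roux, S., Pauly, A.: Finite choice, convex choice and finding roots. Logical Methods in Computer Science 11(4) (2015)
11. Martin, D.A.: Classes of recursively enumerable sets and degrees of unsolvability. Zeitschrift für mathematische Logik und Grundlagen der Mathematik 12, 295–310 (1966)
12. Post, E.L.: Recursively enumerable sets of positive integers and their decision problems. Bulletin of the AMS 50(5), 284–316 (1944)
13. Rice, H.G.: On completely recursively enumerable classes and their key arrays. Journal of Symbolic Logic 21(3), 304–308 (1956)
14. Sacks, G.E.: Recursive enumerability and the jump operator. Transactions of the AMS 108, 223–239 (1963)
15. Uftring, P.: The more Gödels, the better. In: Timeless Machines: Computability Across Eras. Springer (2026). arXiv:2612.01635

## A Glossary of Definitions

*Sequences.* We write $p{\restriction}s$ for the prefix of $p$ of length $s$, $\sigma^\frown\tau$ for concatenation, and $\ulcorner\sigma\urcorner$ for a numerical code of a string. Two strings are incompatible if they differ at a position where both are defined. Angle brackets denote computable tupling of numbers and interleaving of sequences. Numbers are identified with constant sequences, and sets with their characteristic functions. A sequence enumerates the set of all $n$ such that $n+1$ occurs in it.

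*Programs.* The $e$-th partial computable function is $\varphi_e$. The halting problem is $K:=\{n\mid\varphi_n(0){\downarrow}\}$, its characteristic function is $\chi_K$, and $K_s$ is the part enumerated within $s$ steps.

*Oracles.* A set $A$ is high if $\emptyset''\le_T A'$, and low if $A'\le_T\emptyset'$. A function $d$ is dominant if, for every total computable $h$, we have $d(m)\ge h(m)$ for almost all $m$. A total function $b$ is diagonally non-computable if $b(u)\ne\varphi_u(u)$ whenever the latter is defined.

*Compositional product.* The degree $f*g$ is the maximum of the Weihrauch degrees of $f'\circ g'$ for $f'\le_W f$ and $g'\le_W g$. It always exists, is monotone in both arguments, and has $\mathrm{id}$ as neutral element [5].
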